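\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[The distance function and a flow of two-convex hypersurfaces]{The distance function and a fully nonlinear flow of two-convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendle and Huisken established a-priori estimates, and constructed a flow with surgery, for two-convex hypersurfaces of a Riemannian manifold moving with speed $\big(\sum_{i<j} (\lambda_i+\lambda_j-2\kappa)^{-1}\big)^{-1}$. We give a simpler proof of both results.

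The main step is a curvature bound near inscribed balls. It is obtained by applying the pigeonhole principle to the distance function along a geodesic segment, and the only pinching it requires is an integral bound. The argument uses no Stampacchia iteration, no estimates for radial graphs, and no detection of necks. It also shows that blow-up limits are smooth convex domains, which leads to a direct construction of the flow with surgery.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact Riemannian manifold of dimension $n+1 \geq 4$, and let $\kappa \geq 0$. A closed embedded hypersurface $M=\partial\Omega$ in $X$, with principal curvatures $\lambda_1 \leq \dots \leq \lambda_n$, is called $\kappa$-two-convex if $\lambda_1+\lambda_2>2\kappa$. Brendle and Huisken \cite{BH} let such hypersurfaces move inward with speed
\[G = \Big( \sum_{i<j} \frac{1}{\lambda_i+\lambda_j-2\kappa} \Big)^{-1}.\]
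We give a new proof of their two main theorems. We write $h$ for the second fundamental form, $H$ for its trace, and $\overline{R}$ for the curvature tensor of $X$.

\begin{theorem}[Brendle--Huisken]
\label{main}
Let $M_t=\partial\Omega_t$, $0 \leq t<T<\infty$, be a smooth flow of closed, embedded, $\kappa$-two-convex hypersurfaces with speed $G$. The following statements hold, with positive constants that depend only on $T$, $\kappa$, $M_0$, $X$, and on $\delta$ where it appears. \\
(i) $G \geq c$. If $\overline{R}_{1313}+\overline{R}_{2323} \geq -2\kappa^2$ along the flow, then $(\inf_{M_t} G)^{-2} \leq (\inf_{M_0} G)^{-2}-t$, so that $\inf_{M_t} G$ blows up in finite time. \\
(ii) $\lambda_1+\lambda_2-2\kappa \geq cH$. \\
(iii) For each $\delta>0$ there is $K$ such that $\lambda_1 \geq -\delta G$ wherever $G \geq K$. \\
(iv) For each $\delta>0$ there are $\eta$ and $K$ such that $\lambda_n-\lambda_2 \leq \delta G$ wherever $G \geq K$ and $\lambda_1 \leq \eta G$. \\
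(v) Each point of $M_t$ is touched by a ball in $\Omega_t$ of radius $\alpha/G$. \\
(vi) $G^{-2}|\nabla h|+G^{-3}|\nabla^2 h| \leq C$ wherever $G \geq K$.
\end{theorem}

\begin{theorem}[Brendle--Huisken]
\label{surgery}
Let $M_0=\partial\Omega_0$ be closed, embedded, and $\kappa$-two-convex. For every $T>0$ there is a surgically modified flow with speed $G$ on $[0,T)$ starting from $M_0$. If $\overline{R}_{1313}+\overline{R}_{2323} \geq -2\kappa^2$ in $\Omega_0$, the flow becomes extinct in finite time.
\end{theorem}

The difficult statement is (vi). For mean curvature flow, it can be derived from the monotonicity formula \cite{White}, \cite{HK1} or from the maximum principle \cite{HS}. The proof in \cite{BH} first obtains (iii) and (iv) by Stampacchia iteration, as do later pinching estimates for concave speeds \cite{LL}, \cite{Lynch1}. It then distinguishes two cases near an inscribed ball. Either the flow is a radial graph, and an interior estimate applies, or it is touched from inside by a pseudo-cone. The second case is excluded by an induction on scales, in which a splitting theorem produces a neck at the touching point. Lynch \cite{Lynch2} extended the derivative estimate to other speeds. Finally, Theorem \ref{surgery} is proved in \cite{BH} by adapting the neck detection and neck continuation arguments of Huisken and Sinestrari \cite{HS}.

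We replace all of these steps by a study of the function $d(y,t)=\operatorname{dist}(y,X \setminus \Omega_t)$. Call a length $r$ \emph{slow} for a point $y \in M_t$ if, at some time in $[t-r^2,t]$, a point of the hypersurface nearest to $y$ has speed at most $\varepsilon/r$. By (v), $y$ then lies in an inscribed ball of radius comparable to $r/\varepsilon$. On the segment from $y$ to the center of this ball, $d$ is almost concave and has slope $1-O(\varepsilon^2)$. Among many dyadic subintervals there is therefore one on which $d$ is very nearly linear. Extrapolating from that interval to $y$ shows that the hypersurface has moved very little, and gives a new slow scale in $[\theta r,r/2]$. The factor $\theta$ does not depend on $\varepsilon$. At a point where the curvature is large and almost locally maximal, a slow scale must then occur just below the curvature scale, and this is absurd.

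The concavity of $d$ is insensitive to sets of small area, so an integral pinching estimate suffices for this argument. Statements (iii) and (iv) come last, as consequences of (vi). As in \cite{BH}, we use the Evans--Krylov and Schauder estimates once the curvature is known to be bounded.

Several ingredients come from earlier work, and we include their proofs. Section \ref{basics} and the Poincar\'e inequality in Section \ref{pinching} follow \cite{And1} and \cite{BH}. Section \ref{inscribed} is a shortened form of the two-point argument of \cite{And2}, \cite{ALM}, \cite{Br}, \cite{BH}. The closest precedents for Sections \ref{distance} and \ref{derivative} are the local curvature estimate of Haslhofer and Kleiner \cite{HK1}, and the work of Sheng and Wang \cite{SW}, who pass from almost convexity to convexity of blow-up limits and then apply interior estimates for graphs. Both concern mean curvature flow. The surgery and Lemma \ref{cap} are taken from \cite{Ham}, \cite{HS}, \cite{BH}. The scheme of Section \ref{existence}, with three curvature thresholds and necks found on long minimizing geodesics, is that of Perelman \cite{Per} and Haslhofer and Kleiner \cite{HK2}.

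Theorem \ref{main} is proved in Sections \ref{basics}--\ref{derivative}, and Theorem \ref{surgery} in Sections \ref{modified} and \ref{existence}. Throughout, $c$ and $C$ denote positive constants with the dependence stated in Theorem \ref{main}, and $|xy|$ is the distance in $X$.

\section{Basic properties}
\label{basics}

Let $\mathcal{C}$ be the convex cone of symmetric matrices $A$ whose eigenvalues $a_1 \leq \dots \leq a_n$ satisfy $a_1+a_2>0$. Put $\Gamma(A)=(\sum_{i<j} (a_i+a_j)^{-1})^{-1}$, so that $G=\Gamma(h-\kappa g)$. We also put
\[w=\frac{H}{G}, \qquad w_0=\frac{(n-1)^2(n+2)}{4}.\]

\begin{lemma}
\label{algebra}
The function $\Gamma$ is smooth and concave, and $\ddot\Gamma_A(B,B)=0$ only if $B \in \R A$. We have $\dot\Gamma_A(B)>0$ for $B \in \overline{\mathcal{C}} \setminus \{0\}$, and $\dot\Gamma_A(I) \leq 2$. Moreover,
\begin{equation}
\label{alg}
3(n-2) \, a_1 \geq -(n+2) \, (\tr A-w_0 \Gamma(A)),
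\end{equation}
with equality exactly when $a_1=0$ and $a_2=\dots=a_n$.
\end{lemma}

\textbf{Proof.}
Let $P$ and $E$ be the derivations of $\Lambda^2\R^n$ induced by $A$ and $B$. The map $B \mapsto E$ is injective since $n \geq 3$. We have $P>0$ and $\Gamma=1/\tr P^{-1}$. Hence $\dot\Gamma_A(B)=\Gamma^2 \tr(P^{-2}E)$ and
\[\ddot\Gamma_A(B,B)=-2\Gamma^3 \big( |P^{-\frac12}|^2 \, |P^{-\frac12}EP^{-1}|^2-\langle P^{-\frac12},P^{-\frac12}EP^{-1} \rangle^2 \big).\]
This gives the assertions on the derivatives. Inequality (\ref{alg}) and its equality case follow from the Cauchy--Schwarz inequality $\Gamma \, (\sum_{i<j} c_{ij})^2 \leq \sum_{i<j} c_{ij}^2 (a_i+a_j)$, where $c_{1j}=2$ and $c_{ij}=1$ for $i>1$. \qed \medskip

Let $\dot G^{ij}=\partial G/\partial h_{ij}$, with eigenvalues $\dot G_i$. By homogeneity, $\sum_i \dot G_i (\lambda_i-\kappa)=G$. Put $\cL=\partial_t-\dot G^{ij}\nabla_i\nabla_j$ and $|h|_G^2=\sum_i \dot G_i \lambda_i^2$. The variation formulas and Simons' identity give
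\begin{align}
\cL G &= \big( |h|_G^2+\dot G^{ij} \, \overline{R}_{i\nu j\nu} \big) \, G, \label{evolG} \\
\cL H &\leq |h|_G^2 \, H+\textstyle\sum_p \ddot\Gamma(\nabla_p h,\nabla_p h)+C \, (|h|+1). \label{evolH}
\end{align}
Two-convexity implies $|\lambda_i| \leq H$ and $G \leq \lambda_1+\lambda_2-2\kappa \leq 2\lambda_n$.

\medskip
\textbf{Proof of Theorem \ref{main} (i) and (ii).}
Since $\cL G \geq -CG$, we have $G \geq c$. Under the curvature assumption, $\overline{R}_{i\nu j\nu}+\kappa^2 g_{ij}$ lies in $\overline{\mathcal{C}}$. Therefore $\cL G \geq G \sum_i \dot G_i (\lambda_i-\kappa)^2 \geq \frac12 G^3$, and (i) follows from the maximum principle. Next,
\begin{equation}
\label{evolw0}
\cL w \leq 2\dot G^{ij} \, \nabla_i w \, \nabla_j \log G+G^{-1} \textstyle\sum_p \ddot\Gamma(\nabla_p h,\nabla_p h)+Cw.
\end{equation}
By concavity, $w \leq C$. This proves (ii). \qed \medskip

It follows that $(h-\kappa g)/G$ stays in a compact subset of $\mathcal{C}$. In particular, $|h|$ is comparable to $G$, and $\dot G_i \geq c$. Since $\cL G \leq CG^3$, there is $t_0>0$ such that $G \leq C$ for $t \leq t_0$.

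A totally symmetric tensor of the form $\xi_p A_{ij}$ with $A \in \mathcal{C}$ vanishes, because $A$ has rank at least two. By the Codazzi equations, $\nabla h$ is totally symmetric up to a bounded error. Hence Lemma \ref{algebra} and compactness improve (\ref{evolw0}) to
\begin{equation}
\label{evolw}
\cL w \leq C \, Y \, |\nabla w|-c \, Y^2+C, \qquad \text{where } Y=|\nabla h|/G.
\end{equation}

\section{The integral pinching estimate}
\label{pinching}

\begin{proposition}
\label{area}
For all $\delta>0$ and $Q>0$, the set of points of $M_t$ with $w \geq w_0+\delta$ and $G \geq Q$ has area at most $C(\delta) \, Q^{-n-1}$.
\end{proposition}

\textbf{Proof.}
Let $u=\max\{w-w_0-\frac{\delta}{2},0\}$ and $m=n+1$. It suffices to bound $\int_{M_t} u^p G^m$ for one $p \geq 3$. The constants below depend on $\delta$, but not on $p$.

The Ricci and Gauss equations give $\nabla_i\nabla_j h_{kl}-\nabla_j\nabla_i h_{kl}=S_{ijkl}+O(G)$, where $S$ is cubic in $h$ and $|S|^2 \geq \sum_{i,j} \lambda_i^2\lambda_j^2(\lambda_i-\lambda_j)^2$. On $\mathcal{C}$, the last sum vanishes only at the curvatures of spheres and round cylinders, where $\tr A \leq w_0\Gamma(A)$. By compactness, $G^6 \leq C|S|^2+C$ wherever $u>0$. We multiply the identity by $u^p G^{m-4} S_{ijkl}$ and integrate by parts to obtain
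\begin{equation}
\label{poincare}
\int u^p G^{m+2} \leq C \int G^m \big( p \, u^{p-1} Y |\nabla u|+u^p Y^2+u^p \big).
\end{equation}
The area element decreases along the flow, and $|\nabla \dot G|+|\nabla \log G| \leq CY$. Using (\ref{evolG}), (\ref{evolw}), and integration by parts, we find
\begin{align*}
\frac{d}{dt} \int u^p G^m \leq \int G^m \big( &-c \, p(p-1) \, u^{p-2} |\nabla u|^2-c \, p \, u^{p-1} Y^2 \\
&+Cp \, u^{p-1} Y |\nabla u|+C u^p Y^2+Cp \, u^{p-1}+C u^p G^2 \big).
\end{align*}
Since $u \leq C$, (\ref{poincare}) allows us to replace the last term by $-u^p G^2$, at the cost of enlarging $C$. By Young's inequality, the third term is at most $c \, p(p-1) u^{p-2}|\nabla u|^2+Cu^p Y^2$. For large $p$, the second term absorbs $Cu^pY^2$. Thus
\[\frac{d}{dt} \int u^p G^m \leq \int G^m \big( Cp \, u^{p-1}-u^p G^2 \big) \leq (Cp)^p \int G^{m+2-2p}.\]
The right-hand side is bounded once $2p \geq m+2$. \qed

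\section{The inscribed radius estimate}
\label{inscribed}

\textbf{Proof of Theorem \ref{main} (v).}
Let $\mu=e^{\Lambda t} G/\alpha_0$, where $\Lambda$ is large and $\alpha_0$ is small. In particular, $\mu$ is large and $\mu \geq 2|h|$. For nearby points $x,y \in M_t$, put
\[W=\exp_x^{-1}(y), \qquad Z=\tfrac12 \, \mu(x) \, |W|^2+\langle W,\nu(x) \rangle,\]
where $\nu$ is the outward normal. We claim that $Z>0$ for $x \neq y$. The claim says that the image under $\exp_x$ of the ball of radius $1/\mu$ about $-\nu/\mu$ lies in $\Omega_t$ and touches $M_t$ only at $x$. This image contains a geodesic ball of radius $1/(2\mu)$ tangent at $x$, so (v) follows.

The claim holds for $t=0$ if $\alpha_0$ is small. It holds near the diagonal because $\mu \geq 2|h|$. If it fails, there is a first time at which $Z=0$ for a pair $x \neq y$. Let $\rho=|W| \leq 2/\mu$ and $\omega=W/\rho$. Let $e_i$ be principal directions at $x$, and put $\omega_i=\langle \omega,e_i \rangle$. Since $\langle \omega,\nu \rangle=-\mu\rho/2$, we have
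\begin{equation}
\label{unit}
(\mu\rho/2)^2+\textstyle\sum_i \omega_i^2=1.
\end{equation}

We use normal coordinates at the contact point $x$, and a radially parallel frame. For variable points $x',y'$, we then have $\exp_{x'}^{-1}(y')=y'-x'+E(x',y')$, where $E$ is smooth, $E=O(|x'|^3+|y'|^3)$, and $E(0,y')=0$. The outward unit normal of the Euclidean ball at $y$ is $N=\mu W+\nu$, which is the reflection of $\nu$ in $\omega^\perp$. Hence $\nu(y)=N+O(\rho^2)$, and $T_yM_t$ has an orthonormal basis $e_i'=e_i-2\omega_i\omega+O(\rho^2)$.

Let $\partial_i$ denote the derivative as $x$ and $y$ move along geodesics of $M_t$ with velocities $e_i$ and $e_i'$. Extend $\cL$ as $\partial_t-\sum_i \dot G_i \partial_i^2$, with $\dot G_i$ evaluated at $x$. At the contact pair, $\cL Z \leq 0$. We have
\[\partial_i W=-2\omega_i\omega+O(\rho^2), \quad \partial_i \nu=\lambda_i e_i, \quad \cL\nu=|h|_G^2 \, \nu+O(1),\]
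the last by the Codazzi equations. Moreover,
\[\cL W=\Big( \sum_i \dot G_i \, h(e_i',e_i')-G(y) \Big) \, \nu(y)-\kappa \sum_i \dot G_i \, \nu+O(\rho).\]
By concavity of $\Gamma$, the first bracket is at least $\kappa\sum_i \dot G_i$. Thus $\langle N,\cL W \rangle \geq -C\rho$. Varying $x$ alone in $Z$ gives $\rho \, \partial_i\mu=2(\mu-\lambda_i) \, \omega_i+O(\rho)$. Consequently,
\begin{align*}
\cL Z &= \tfrac12 \rho^2 \cL\mu+\langle N,\cL W \rangle+\langle W,\cL\nu \rangle \\
&\quad -\sum_i \dot G_i \big( 2 \, \partial_i\mu \, \langle W,\partial_i W \rangle+\mu \, |\partial_i W|^2+2\lambda_i \langle \partial_i W,e_i \rangle \big) \\
&\geq \tfrac12 \rho^2 \big( \cL\mu-|h|_G^2 \, \mu \big)+4\sum_i \dot G_i \, (\mu-\lambda_i) \, \omega_i^2-C\rho.
\end{align*}
By (\ref{evolG}), this gives $\mu \, \cL Z \geq 2(\Lambda-C)(\mu\rho/2)^2+c\mu^2\sum_i \omega_i^2-C$. In view of (\ref{unit}), the right-hand side is positive when $\Lambda$ and $\mu$ are large. This is a contradiction. \qed \medskip

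We may assume that $\alpha \leq 1$.

\section{The distance function}
\label{distance}

In this section and the next, all lengths and time intervals are assumed to be small, in terms of the data and of the parameters $\xi,\varepsilon,\eta$ that occur.

The function $d(y,t)=\operatorname{dist}(y,X \setminus \Omega_t)$ is $1$-Lipschitz in $y$ and nonincreasing in $t$. A \emph{foot point} of $y \in \overline\Omega_t$ at time $t$ is a point of $M_t$ nearest to $y$. For almost every $t$ with $y \in \Omega_t$, we have
\begin{equation}
\label{speed}
\partial_t d(y,t)=-G(\text{foot point of $y$}).
\end{equation}
At a foot point, $\lambda_n \leq 2/d$, and so $G \leq 4/d$. Hence
\begin{equation}
\label{time}
d(y,s)^2 \leq d(y,t)^2+8(t-s) \qquad \text{for } s \leq t.
\end{equation}

\begin{proposition}
\label{concave}
Let $z_k \in X$, $t_k \in [0,T)$, and $r_k \to 0$. Suppose that the functions $d_k(v)=r_k^{-1} d(\exp_{z_k}(r_k v),t_k)$ converge locally uniformly on $\R^{n+1}$ to $d_\infty$. Then $d_\infty$ is locally concave on $\{d_\infty>0\}$.
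\end{proposition}

\textbf{Proof.}
We rescale by $r_k^{-1}$. Fix $\delta>0$ and a closed ball $U \subset \{d_\infty>0\}$, and let constants depend on $U$. On $U$, the function $d_k$ is locally an infimum of distance functions from points at distance between $c$ and $C$. Hence $D^2 d_k \leq C$ in the sense of distributions. By Alexandrov's theorem, $d_k$ is twice differentiable almost everywhere, and its distributional Hessian is at most its pointwise Hessian.

At a point of twice differentiability, take the segment to a foot point $x$, and displace it parallel to itself with its endpoint moving in the hypersurface. The second variation of length gives
\[D^2 d_k \leq \max\{-\lambda_1(x),0\}+o(1).\]
Foot points of $U$ satisfy $|h| \leq C$. Those with $\lambda_1<-\delta$ satisfy $G \geq c\delta$ and, by (\ref{alg}), $w \geq w_0+c\delta$. By Proposition \ref{area}, their rescaled area is $O(r_k)$. The normal exponential map has bounded Jacobian over them. So the set $E_k \subset U$ of points with such a foot point has volume $O(r_k)$, and
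\[D^2 d_k \leq \delta+o(1)+C \, 1_{E_k}\]
in the sense of distributions. Let $k \to \infty$ and then $\delta \to 0$. \qed \medskip

For a unit speed geodesic $\gamma:[0,\ell] \to X$ with $\gamma(0)=y$, we write $\phi_t(\sigma)=d(\gamma(\sigma),t)$. Proposition \ref{concave} and the Arzel\`a--Ascoli theorem yield the following, by contradiction.

\begin{corollary}
\label{almost}
Let $\xi>0$. If $\phi_t \geq \xi\ell$ and $\phi_t(0) \leq \ell$, then $\phi_t$ differs from a concave function by at most $\xi\ell$.
\end{corollary}

We draw two consequences. The first bounds the motion of the hypersurface near $y$. The second shows that a large inscribed ball stays attached to $y$.

\begin{lemma}
\label{three}
Let $s \leq s_1$, and suppose that $\phi_{s_1} \geq \xi\ell$ and $d(y,s) \leq \ell$. Then, for $0<\sigma \leq \ell/2$,
\[d(y,s) \leq 2\phi_{s_1}(\sigma)-\phi_{s_1}(2\sigma)+\frac{8(s_1-s)}{\phi_{s_1}(\sigma)}+4\xi\ell.\]
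\end{lemma}

\textbf{Proof.}
Since $\phi_s \geq \phi_{s_1}$, Corollary \ref{almost} gives $\phi_s(0) \leq 2\phi_s(\sigma)-\phi_{s_1}(2\sigma)+4\xi\ell$. Now apply (\ref{time}) at the point $\gamma(\sigma)$. \qed

\begin{lemma}
\label{persist}
Let $q \leq \frac14$, $\xi \leq \frac18$, and $0 \leq 8(s_1-s_0) \leq q\ell^2$. Suppose that $4\xi\ell \leq d(y,s_1) \leq d(y,s_0) \leq \ell$, and that a foot point of $y$ at time $s_0$ has $G \leq \alpha/(2\ell)$. Let $\gamma$ be the continuation beyond $y$ of the segment from this foot point to $y$. Then $\phi_{s_1}(\ell) \geq (1-q)\ell$, and
\[\phi_{s_1}(\sigma) \geq \max\{2\xi\ell,\,(1-q)\sigma-2\xi\ell\} \geq \tfrac38 \sigma.\]
\end{lemma}

\textbf{Proof.}
By (v), $\phi_{s_0}(\sigma)=d(y,s_0)+\sigma$. For $s \in [s_0,s_1]$, we have $\phi_s(0) \geq 4\xi\ell$, and (\ref{time}) gives $\phi_s(\ell) \geq (1-q)\ell$. As long as $\phi_s \geq \xi\ell$, Corollary \ref{almost} therefore gives
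\[\phi_s(\sigma) \geq 4\xi(\ell-\sigma)+(1-q)\sigma-2\xi\ell \geq 2\xi\ell.\]
By continuity in $s$, this holds up to $s=s_1$. \qed

\section{The pointwise curvature derivative estimate}
\label{derivative}

Let $0<\varepsilon \leq \alpha/12$; its value is fixed in the proof of Theorem \ref{local}. We consider times $t \geq t_0$.

\begin{definition}
A length $r$ is \emph{slow} for $(y,t)$ if, at some time in $[t-r^2,t]$, a foot point of $y$ has $G \leq \varepsilon/r$.
\end{definition}

By (\ref{speed}), $r$ is slow whenever $d(y,t-r^2) \leq \varepsilon r$. We first show that every point near an inscribed ball has a slow scale.

\begin{lemma}
\label{start}
Let $\eta \leq (\varepsilon/30)^2$ and $B_R(z) \subset \Omega_t$. Suppose that $y \in \overline\Omega_t$ satisfies $R \leq |yz| \leq (1+\eta)R$ and $d(y,t) \leq 2\eta R$. Then $r=\sqrt{\eta} \, R$ is slow for $(y,t)$.
\end{lemma}

\textbf{Proof.}
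Let $s=t-r^2$. It suffices to show that $d(y,s) \leq 30\eta R$. We may assume that $d(y,s_1)=2\eta R$ for some $s_1 \in [s,t]$. Then $d(y,s) \leq R$ by (\ref{time}). Let $\gamma:[0,R] \to X$ run from $y$ towards $z$. We have
\[\max\{2\eta R-\sigma,\,\sigma-\eta R\} \leq \phi_{s_1}(\sigma) \leq \sigma+2\eta R.\]
In particular, $\phi_{s_1}(\sigma) \geq \max\{\eta R/2,\sigma/3\}$. Lemma \ref{three}, with $\ell=R$, $\sigma=R/2$, and $\xi=\eta/4$, gives $d(y,s) \leq (5+24+1) \, \eta R$. \qed \medskip

The next result is the main step of the proof.

\begin{proposition}
\label{descend}
There is $\theta>0$, depending only on $\alpha$, with the following property. If $y \in M_t$ and $r$ is slow for $(y,t)$, then so is some $r' \in [\theta r,r/2]$.
\end{proposition}

\textbf{Proof.}
Fix an integer $J \geq (128/\alpha)^2$, and let $\theta=2^{-J}/\sqrt{J}$. Put
\[\ell=\frac{\alpha r}{2\varepsilon}, \quad q=\frac{8r^2}{\ell^2} \leq \frac14, \quad \xi=\frac{2^{-J}q}{4J}, \quad \sigma_j=2^{-j}\ell, \quad r_j=\frac{2^{-j}r}{\sqrt{J}}.\]
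For $1 \leq j \leq J$, we have $r_j \in [\theta r,r/2]$ and
\begin{equation}
\label{numbers}
4\xi\ell \leq \frac{q\sigma_j}{J}, \qquad 8r_j^2=\frac{q\sigma_j^2}{J}, \qquad \frac{8q\sigma_j}{J} \leq \varepsilon r_j.
\end{equation}
Let $s_0 \in [t-r^2,t]$ be a time at which a foot point of $y$ has $G \leq \varepsilon/r=\alpha/(2\ell)$. By (\ref{time}), $d(y,s_0) \leq \ell$. Let $s_1$ be the first time in $[s_0,t]$ with $d(y,s_1) \leq 4\xi\ell$.

If $s_1=s_0$, put $j=1$. Otherwise, $d(y,s_1)=4\xi\ell$, and we take the geodesic of Lemma \ref{persist}. The slopes $g_j=\phi_{s_1}(\sigma_j)/\sigma_j$ satisfy $g_0 \geq 1-q$ and $g_J \leq 1+4\xi\ell/\sigma_J \leq 1+q$. Hence there is $j \in \{1,\dots,J\}$ with $g_j-g_{j-1} \leq 2q/J$, that is,
\begin{equation}
\label{linear}
2\phi_{s_1}(\sigma_j)-\phi_{s_1}(2\sigma_j) \leq \frac{4q\sigma_j}{J}.
\end{equation}

We claim that $r_j$ is slow. Let $s=t-r_j^2$. If $s \leq s_0$, the foot point at time $s_0$ shows this. If $s \geq s_1$, then $d(y,s) \leq 4\xi\ell \leq \varepsilon r_j$. If $s_0<s<s_1$, we combine Lemma \ref{three} with (\ref{numbers}), (\ref{linear}), and $\phi_{s_1}(\sigma_j) \geq \frac38\sigma_j$ to obtain
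\[d(y,s) \leq \Big( 4+\frac83+1 \Big) \, \frac{q\sigma_j}{J} \leq \varepsilon r_j. \qed\]

We use the following form of the Evans--Krylov theorem \cite{Evans}, \cite{Krylov}, \cite{Wang}. Let $f$ be a bounded solution of $\partial_t f=\Phi(D^2f,x,t)$ in a parabolic cylinder. Assume that $\Phi$ is concave and uniformly elliptic in its first argument, that $\Phi(0,x,t)$ is bounded, and that
\[|\Phi(A,x,t)-\Phi(A,x',t')| \leq C \, (1+|A|) \, (|x-x'|+|t-t'|^{\frac12}).\]
Then $D^2f$ and $\partial_t f$ satisfy interior H\"older estimates. If the initial values are bounded in $C^3$, these estimates hold up to the initial time, uniformly for short cylinders.

\begin{lemma}
\label{regularity}
Let $\Lambda \geq 2$ and $y \in M_t$, and let $Q=G(y,t)$ be large. Suppose that $G \leq \Lambda Q$ on $M_s \cap B_{1/(\Lambda Q)}(y)$ for all $s \leq t$. Then $|\nabla^k h(y,t)| \leq C(k,\Lambda) \, Q^{k+1}$ for all $k$. Moreover, there is $c_1(\Lambda) \in (0,1)$ such that the foot points of $y$ have $G \geq Q/2$ at all times in $[t-c_1^2Q^{-2},t]$.
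\end{lemma}

\textbf{Proof.}
Rescale so that $Q=1$. The curvature and the speed are bounded near $y$. Hence, in a backward parabolic cylinder of uniform size, the sheet which evolves into the sheet through $y$ is the graph of a function $f$ over $T_yM_t$, with $|D^2f|+|\partial_t f| \leq C$. In particular, $f$ and $Df$ are Lipschitz in space and $\frac12$-H\"older in time.

On the matrices $h-\kappa g$ that occur, $\Gamma$ agrees with $\min_A \dot\Gamma_A$, where $A$ ranges over a fixed compact subset of $\mathcal{C}$. This minimum is concave and uniformly elliptic on all symmetric matrices. Treating $f$ and $Df$ as given coefficients, we obtain an equation of the above type. So $h$ is uniformly H\"older continuous, and $G \geq \frac12$ in a smaller cylinder. There the equation is smooth, and Schauder estimates bound all derivatives.

Finally, at time $s$ the point $y$ lies on the inner side of the graph, within distance $\Lambda(t-s)$ of it. The graph has inscribed balls of radius $\alpha/\Lambda$ by (v). So the foot point of $y$ lies in the smaller cylinder when $t-s$ is small. \qed

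\begin{theorem}[Local Curvature Estimate]
\label{local}
There are $\eta>0$ and $R_0>0$ such that, if $R \leq R_0$ and $B_R(z) \subset \Omega_t$, then $G \leq 4/(\eta R)$ on $M_s \cap B_{(1+\eta/2)R}(z)$ for all $s \leq t$.
\end{theorem}

\textbf{Proof.}
Let $c_1=c_1(2)$, $\varepsilon=\min\{\alpha/12,\theta c_1/4\}$, and $\eta=(\varepsilon/30)^2$. Put $\rho(y)=(1+\eta)R-|yz|$. The ball $B_R(z)$ lies in $\Omega_s$ for all $s \leq t$, so $\rho \leq \eta R$ on $M_s$. It suffices to show that $\rho G \leq 2$ on $M_s$ for all $s \leq t$.

Suppose not. Let $(y,s)$ be a maximum point of $\rho G$, and let $Q=G(y,s)$. Then $Q>2/(\eta R)$, so $s \geq t_0$ if $R_0$ is small. Since $\rho \geq \rho(y)/2$ on $B_{1/Q}(y)$, Lemma \ref{regularity} applies with $\Lambda=2$.

By Lemma \ref{start}, the length $\sqrt{\eta}R>c_1/Q$ is slow for $(y,s)$. Applying Proposition \ref{descend} repeatedly, we find a slow length $r \in [\theta c_1/Q,c_1/Q]$. Thus, at some time in $[s-c_1^2Q^{-2},s]$, a foot point of $y$ has $G \leq \varepsilon/r \leq Q/4$. This contradicts Lemma \ref{regularity}. \qed \medskip

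\textbf{Proof of Theorem \ref{main} (vi), (iii), and (iv).}
Let $Q=G(x,t)$ be large. Apply Theorem \ref{local} to the inscribed ball of radius $\alpha/Q$ at $x$, and then Lemma \ref{regularity} with $\Lambda=4/(\eta\alpha)$. This proves (vi).

Suppose in addition that $w(x,t) \geq w_0+2\delta$. By (vi), we have $w \geq w_0+\delta$ and $G \geq Q/2$ on an intrinsic ball of area at least $c(\delta)Q^{-n}$. Proposition \ref{area} gives $Q \leq C(\delta)$. Therefore, for every $\delta>0$,
\begin{equation}
\label{cyl}
w \leq w_0+\delta \qquad \text{wherever } G \geq K(\delta).
\end{equation}
Now (iii) follows from (\ref{alg}). Statement (iv) follows from the equality case of (\ref{alg}), since $(h-\kappa g)/G$ lies in a compact subset of $\mathcal{C}$. \qed

\section{A-priori estimates for surgically modified flows}
\label{modified}

We use the standard surgery of \cite{Ham} and \cite{HS}, written in cylindrical coordinates in place of Hamilton's normal parametrization. Fix any $L \geq 10^3$ and $k_* \geq 8$, and a small $\varepsilon_*>0$. Let $r_*>0$ be small, and let $G_*=4/((n-1)(n+2)r_*)$ be the speed of a cylinder of radius $r_*$.

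Let $(x',\zeta) \in \R^n \times \R$ be normal coordinates about a point of $X$, scaled by $1/r_*$. A \emph{neck} is a part of $M$ of the form $\{|x'|=1+v, \ |\zeta| \leq L\}$, where $v$ is a function on the unit cylinder with $\|v\|_{C^{k_*}} \leq \varepsilon_*$, such that the \emph{tube} $\{|x'|<1+v, \ |\zeta| \leq L\}$ lies in $\Omega$.

Fix a model cap $|x'|=1-b(\zeta)$, with $b=0$ for $\zeta \leq 0$ and $b=e^{-1/\zeta}$ for small $\zeta>0$. We continue its profile by letting the ratio of the axial curvature to the other curvatures increase to $1$ on a short interval, and close it up by a piece of a round sphere. For $\zeta>0$, its curvatures are then $\lambda \cdot (a,1,\dots,1)$, with $0<a \leq 1$ and $1 \leq \lambda \leq 1.1$. Let $\chi$ be a cutoff function equal to $1$ for $\zeta \leq \zeta_0$ and to $0$ for $\zeta \geq 2\zeta_0$.

A \emph{surgery} replaces the part $-3<\zeta \leq 0$ of a neck by the cap
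\[|x'|=1+\chi(\zeta+3) \, v-b(\zeta+3),\]
and treats the part $0 \leq \zeta<3$ symmetrically.

\begin{definition}
A \emph{surgically modified flow} moves smoothly with speed $G$, except at finitely many times. At each of these times, finitely many surgeries are performed, always with the same $r_*$. After that, components of $\Omega_t$ may be removed if they are diffeomorphic to a ball or to a disc bundle over $S^1$.
\end{definition}

The bundle is a product if $\Omega_0$ is orientable. We regard operations performed at the same time as consecutive, and all estimates apply to the intermediate stages as well.

\begin{lemma}
\label{cap}
Choose $\zeta_0$, then $\varepsilon_*$, and then $r_*$ sufficiently small. Then a surgery shrinks $\Omega$, reduces the area by at least $cr_*^n$, and does not decrease $\inf G$. On the neck and on the caps, $G_*/2 \leq G \leq 2G_*$ and $w \leq w_0+1$. For all $\delta>0$ and $p \geq p_0(n)$, the integral $\int u^pG^m$ of Section \ref{pinching} does not increase.
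\end{lemma}

\textbf{Proof.}
Scale so that $r_*=1$. For $\kappa=0$ and curvatures $(a,1,\dots,1)$, we have
\begin{equation}
\label{wcap}
w=w_0-(n-1)(n-2) \, \frac{a(3-a)}{4(1+a)}.
\end{equation}
In the region $0<\zeta+3 \leq \zeta_0$, the surgery subtracts $b$ from the radius. Here $b''$ is small, and $b+b'=o(b'')$ as $\zeta_0 \to 0$. So, up to errors $o(b'')$, the only change in the $2$-jet is that the axial curvature increases by $b''$. By (\ref{wcap}), $w$ decreases by at least $cb''$. The speed $G$ increases, by a factor at most $1+Cb''$, and the area element changes by a factor $1+o(b'')$. Since $u \leq 1$ on the neck, $u^p$ is multiplied by at most $(1-cb'')^p$. For $p \geq p_0(n)$, this outweighs the other factors.

The rest of the cap is $C^2$-close to a compact part of the model on which $b>0$, $w<w_0$, and $G>G_*$. There $u=0$, and $G$ exceeds its maximum on the neck. The remaining assertions are clear from the construction. \qed

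\begin{theorem}
\label{with.surgery}
Theorem \ref{main}, Theorem \ref{local}, and (\ref{cyl}) hold for surgically modified flows starting from $M_0$, with constants independent of $r_*$.
\end{theorem}

\textbf{Proof.}
By Lemma \ref{cap}, the proofs of (i), (ii), and Proposition \ref{area} remain valid, and hence so do Proposition \ref{concave} and Corollary \ref{almost}. No surgery occurs before $t_0$.

We say that a surgery \emph{catches} a point if the point lies in the closure of the tube, with $|\zeta| \leq 20$. The shape of the tube implies two facts.
\begin{itemize}
\item[(a)] A ball in $\Omega$ whose closure contains a caught point has radius less than $2r_*$.
\item[(b)] If $d(p,\cdot)$ jumps at a surgery, then $d(p)<2r_*$ beforehand, and $p$ lies in the tube with $|\zeta| \leq 6$. Hence every point joined to $p$ in $\Omega$ by a segment of length at most $4\max\{r_*,d(p)\}$ is caught.
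\end{itemize}
Removing a component does not affect the others.

\emph{Step 1: the inscribed radius.} As in (a), the inscribed region of Section \ref{inscribed} at a point $x$ is unaffected by a surgery unless $x$ is caught. At the points of the capped neck with $|\zeta| \leq 20$, the inequality $Z>0$ holds directly if $\alpha_0$ is small. This proves (v).

\emph{Step 2: slow scales.} In the definition of a slow length, we now admit only times after the last surgery that caught $y$. Lemma \ref{three} holds provided that $d(\gamma(\sigma),\cdot)$ does not jump. By (b), this is the case if $y$ is not caught and $\phi_{s_1}(\sigma) \geq \sigma/4$, an inequality which holds in both applications in Section \ref{derivative}. Lemma \ref{persist} holds if $y$ is not caught: up to a first jump on $\gamma$ we have $\phi_s(\sigma) \geq \frac38\sigma$, so (b) excludes that jump. Thus Proposition \ref{descend} remains valid, and so does Lemma \ref{start} if $y$ is not caught during $(t-r^2,t]$.

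\emph{Step 3: regularity.} In the proof of Lemma \ref{regularity}, follow the graph backward in time, and stop if it meets a region just modified by surgery. In that case $G_* \leq 2\Lambda Q$. If the size of the graph was chosen small enough, the whole graph then lies on the capped neck, it is bounded in $C^8$, and $y$ is caught. The Evans--Krylov and Schauder estimates up to the initial time now apply. So Lemma \ref{regularity} holds for $k \leq 2$, and for foot points at times after the last surgery that caught $y$. If $y$ was never caught, it holds as stated.

\emph{Step 4: surgeries avoid large balls.} Choose $\varepsilon$ and $\eta$ as in the proof of Theorem \ref{local}. We claim that, if $B_R(z) \subset \Omega_t$ and a point of $B_{(1+\eta/2)R}(z)$ is caught by time $t$, then $R \leq Cr_*$.

Suppose that $R/r_*$ is very large. Moving the point to the axis of the tube, we find a caught point $y$ with $|yz| \leq (1+\eta)R$ and $d(y) \geq r_*/2$. Stop the flow at time $t_1$, just before the first surgery that catches $y$. Then $r_*/2 \leq d(y,t_1) \leq 2r_*$, and $|yz| \geq R$ by (a). By Lemma \ref{start}, $\sqrt{\eta}R$ is slow for $(y,t_1)$.

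The proof of Proposition \ref{descend} uses the hypothesis $y \in M_t$ only through the inequality $d(y,t) \leq 4\xi\ell$. We may therefore pass to smaller slow lengths until this inequality first fails. At that stage,
\[4\xi\ell<d(y,t_1) \leq 4\xi\ell/\theta \leq \ell/500.\]
In particular, $\ell \geq 250r_*$. Lemma \ref{persist}, with $s_1=t_1$, gives a segment from $y$ along which $d \geq \frac38\sigma$. At $\sigma=8r_*$, we obtain a point of the tube with $d \geq 3r_*$. This is impossible, and the claim follows.

\emph{Step 5: conclusion.} Repeat the proof of Theorem \ref{local} with a smaller number $\eta' \leq \eta/2$ in place of $\eta$. We only have to check that $r=\sqrt{\eta'}R$ is slow at the maximum point $(y,s)$. If $y$ is not caught during $(s-r^2,s]$, this is Lemma \ref{start}. Otherwise, just after the last surgery that caught $y$, its foot points have $G \leq 2G_* \leq C/R$ by Step 4. This is at most $\varepsilon/r$ if $\eta'$ is small. Statements (vi), (iii), (iv), and (\ref{cyl}) follow as before. \qed

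\section{Existence of surgically modified flows}
\label{existence}

All flows in this section are surgically modified flows starting from $M_0$ and defined on subintervals of $[0,T)$.

\begin{proposition}
\label{limit}
Let $x_k$ be boundary points of time slices $\Omega_k$ of such flows, with $G(x_k) \to \infty$. Rescale by $G(x_k)$ in normal coordinates at $x_k$. After passing to a subsequence, there is a convex open set $\cK \subset \R^{n+1}$, with connected $C^{3,1}$ boundary through $0$, such that each compact part of $\overline\cK$ is a $C^2$ limit of parts of $\overline\Omega_k$, with boundary converging to boundary. On $\partial\cK$, we have $h \in \mathcal{C}$ and $H \leq w_0\Gamma(h)$.
\end{proposition}

\textbf{Proof.}
Let $d_\infty$ be a limit of the rescaled distance functions, and let $\cK$ be the component of $\{d_\infty>0\}$ containing the limit of the inscribed balls at $x_k$. By Proposition \ref{concave}, on any segment in $\cK$ the minimum of $d_\infty$ is attained at an endpoint. Hence the set of pairs joined by a segment in $\cK$ is open and closed in $\cK \times \cK$, and $\cK$ is convex.

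We claim that the curvatures are bounded near each point $\bar y \in \partial\cK$. Let $e$ be a unit vector pointing into $\cK$. By concavity, $d_\infty(\bar y+\sigma e)=a\sigma+o(\sigma)$ with $0<a \leq 1$. Choose $\delta>0$ small in terms of $a$, and then $\sigma>0$ small in terms of $\delta$. Put $y=\bar y+\delta\sigma e$ and $\tau=\delta\sigma^2$, and write $t$ for the time of the slice. For large $k$, the geodesic from $y$ in direction $e$ satisfies
\[|\phi_t(\sigma')-a(\sigma'+\delta\sigma)| \leq a\delta\sigma/5 \qquad \text{for } 0 \leq \sigma' \leq 2\sigma.\]
Ignoring surgeries for the moment, Lemma \ref{three} with $\ell=2\sigma$ and $\xi=a\delta/8$ gives $d(y,t-\tau) \leq 11\tau/(a\sigma)$. So a foot point of $y$ has $G \leq 11/(a\sigma)$ at some time $s_0 \in [t-\tau,t]$.

We can arrange this, with $y$ not caught after $s_0$, in the presence of surgeries too. If the rescaled $r_*$ tends to zero, neither $y$ nor $\gamma(\sigma)$ is ever caught, by (a). Otherwise we may take $\sigma \leq r_*$. If $y$ is not caught during $(t-\tau,t]$, then (b) justifies the argument. If it is, let $s_0$ be the last such time, and note that $2G_* \leq 11/(a\sigma)$.

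Now apply Lemma \ref{persist} with $\ell=\alpha a\sigma/22$, $q=8\tau/\ell^2=O(\delta/a^2)$, $s_1=t$, and a small $\xi$. It gives a ball of radius $(1-q)\ell$ in $\Omega_k$ whose center is within $\ell+2\delta\sigma$ of $\bar y$. For small $\delta$, Theorem \ref{local} bounds the curvature on a fixed neighborhood of $\bar y$. This proves the claim.

Take $p \in \cK$ close to $\bar y$. Around the foot point of $p$, the hypersurface $\partial\Omega_k$ is a graph of uniform size, with bounded curvature and with inscribed balls of uniform radius. The limiting graph has a one-sided collar in $\{d_\infty>0\}$ containing $p$. So it is a neighborhood of $\bar y$ in $\partial\cK$. The graphs obtained in this way patch together, as they consist of foot points of points of $\cK$.

By (vi), $1/G$ is uniformly Lipschitz along these graphs. Hence $G$ stays positive on the component of $\partial\cK$ through $0$, and (vi) gives the stated convergence and regularity there. This component is not a hyperplane, so it is all of $\partial\cK$. The last assertion follows from (ii) and (\ref{cyl}). \qed

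\begin{lemma}
\label{line}
If $\partial\cK$ contains a complete minimizing geodesic, then $\cK$ is a solid round cylinder. If $\gamma$ is a minimizing ray in $\partial\cK$, then the rescalings of $\cK$ by $G(\gamma(j))$ at $\gamma(j)$ subconverge to solid round cylinders as $j \to \infty$.
\end{lemma}

\textbf{Proof.}
Along a complete minimizing geodesic $\gamma$, we have $\int \operatorname{Ric}(\gamma',\gamma') \, \varphi^2 \leq (n-1) \int \varphi'^2$ for all compactly supported $\varphi$. The eigenvalues of the Ricci tensor are $\lambda_i(H-\lambda_i)$, where $\lambda_i \geq 0$ and $H-\lambda_i>0$. Hence $h(\gamma',\gamma')=0$, and $\gamma$ is a straight line. By convexity, $\cK=\R \times \cK'$. By the equality case of (\ref{alg}), $\partial\cK'$ is totally umbilic, so $\cK'$ is a ball.

For the second assertion, a diagonal argument shows that Proposition \ref{limit} applies to the rescalings at $\gamma(j)$. If $jG(\gamma(j))$ were bounded along a subsequence, then $\gamma(0)$ would stay at bounded rescaled distance while its rescaled curvature tends to infinity. This is impossible, so each limit contains a complete minimizing geodesic. \qed

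\begin{lemma}
\label{neck}
There is $\Theta \geq 8$ such that the following holds for small $r_*$. If a component of $M_t$ contains a point with $G \geq \Theta G_*/2$ and a point with $G \leq G_*/\Theta$, then it contains a neck.
\end{lemma}

\textbf{Proof.}
Consider counterexamples with $\Theta \to \infty$ and $r_* \to 0$. Join the two points by a minimizing geodesic in $M_t$, and blow up at a point of it where $G=G_*$. By Proposition \ref{limit}, both endpoints escape to infinity. By Lemma \ref{line}, the limit is a solid cylinder, whose radius corresponds to $r_*$.

It remains to improve the convergence from $C^2$ to $C^{k_*}$. Let $x \in M_t$ be at bounded rescaled intrinsic distance from the base point. Then $\Omega_t$ contains a geodesic segment of length $400r_*$ whose midpoint is joined to $x$ in $\overline\Omega_t$ by a segment shorter than $2r_*$. Suppose that an earlier surgery had caught $x$. The long segment would then lie in the tube of that surgery, with its midpoint at $|\zeta| \leq 23$. It would cross $\{\zeta=0\}$, which the surgery removed. So $x$ was never caught, and Lemma \ref{regularity} bounds all derivatives of $h$ at $x$. The convergence is therefore smooth, and we have found a neck. \qed

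\begin{lemma}
\label{discard}
There is $Q_0$ such that, if $G \geq Q_0$ on a component $\Sigma$ of $M_t$, then $\Sigma$ is the boundary of a component of $\Omega_t$ which is a ball or a disc bundle over $S^1$.
\end{lemma}

\textbf{Proof.}
Consider counterexamples with $\inf_\Sigma G \to \infty$. Fix a small $\delta>0$. Call $x \in \Sigma$ \emph{cylindrical} if, at scale $1/G(x)$, the domain is $\delta$-close in $C^2$ to a solid cylinder of length $1/\delta$ centered at $x$. Let $D_x$ be its cross-section through $x$. If all points of $\Sigma$ are cylindrical, then the cross-sections of overlapping cylinders are nearly parallel, and interpolating between them fibers the component over $S^1$.

Otherwise, blow up at a point which is not cylindrical. The limit $\cK$ is unbounded, since the component is not a ball. It contains no line, since it is not a cylinder. Thus any bounded cross-section cuts off a bounded convex piece of $\cK$. By Lemma \ref{line}, the component contains an \emph{end piece}, that is, a topological ball cut off by a disc $D_x$ with $x$ cylindrical.

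Choose an end piece whose volume is within $o((\max_\Sigma G)^{-n-1})$ of the supremum, and blow up at the corresponding point $x$. If the part of the limit beyond $D_x$ is bounded, then the component consists of two balls glued along a boundary disc, and is a ball. If that part is unbounded, Lemma \ref{line} provides another cylindrical cross-section in it. The convex piece between the two cross-sections enlarges the end piece by a volume at least $cG(x)^{-n-1}$. Both cases are contradictory. \qed \medskip

\textbf{Proof of Theorem \ref{surgery}.}
Fix $\Theta$ and $Q_0$ as above. Choose $r_*$ so small that $G_*/\Theta \geq Q_0$ and $G<G_*$ on $M_0$. The smooth flow continues as long as $G$ is bounded, by (i), (ii), and the regularity argument of Lemma \ref{regularity}. It remains embedded, by (v) and because the domains shrink.

Run the flow until $\max G=\Theta G_*$. As long as some component satisfies the hypothesis of Lemma \ref{neck}, perform a surgery on a neck in it. Each surgery removes a definite amount of area, so this process terminates. Then remove all components on which $G>G_*/\Theta$ everywhere, as Lemma \ref{discard} permits. Each remaining component contains a point with $G \leq G_*/\Theta$, and hence satisfies $G<\Theta G_*/2$.

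We now restart the flow. Since $\cL G \leq CG^3$, the next surgery time is at least $c(\Theta G_*)^{-2}$ later. So we reach time $T$, or extinction, after finitely many steps. Under the curvature assumption, (i) shows that $M_t$ is empty for $t \geq (\inf_{M_0}G)^{-2}$, and it suffices to take $T$ larger than this. \qed

\end{document}
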